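\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ald}{\bar{\alpha}}
\newcommand{\Luc}{\Lambda^{\mathsf{UC}}}
\newcommand{\Lmc}{\Lambda^{\mathsf{MC}}}
\newcommand{\Ls}{\Lambda^{\star}}
\newcommand{\Lh}{\widehat{\Lambda}}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Balanced Unicast Capacity Region of Large Wireless Networks to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ randomly placed nodes in a square of area $n$ that communicate over Gaussian channels with fast or slow phase fading and path-loss exponent $\alpha>2$. Niesen, Gupta, and Shah approximated the balanced unicast and multicast capacity regions of this network by a polytope of dyadic cuts, up to a factor $n^{o(1)}$. For every $\alpha\neq3$, we determine the balanced unicast region up to a constant factor, for all traffic whose per-node rates are below an inverse polylogarithm of $n$. For $\alpha<3$ the region is given by one distance-weighted inequality per dyadic square, and the converse shows that flows of different lengths have to share transmit power. For $\alpha>3$ it is the flow region of a wired grid. In the same setting, the error of the cut polytope is exactly $\Theta(\log n)$, for both unicast and multicast. Balance can be dropped from these statements if and only if $\alpha\geq4$.
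\end{abstract}

\section{Introduction}

The capacity region of a wireless network records which combinations of traffic demands can be served together. Scaling laws that are accurate to a factor $n^{o(1)}$ identify the exponents of this region. They cannot tell whether traffic at the $\Theta(\log n)$ different length scales of the network competes for resources, since time sharing among all scales is free at that accuracy. This paper answers that question by working to within a constant factor.

\subsection{Related Work}

For randomly paired nodes with equal rates, the study of scaling laws begins with Gupta and Kumar \cite{gk}. Franceschetti, Dousse, Tse, and Thiran \cite{fdtt} used percolation to reach a per-node rate of order $n^{-1/2}$ by multi-hop communication. \"Ozg\"ur, L\'ev\^eque, and Tse \cite{olt} showed that the optimal per-node rate under Gaussian fading is $n^{1-\min\{3,\alpha\}/2\pm o(1)}$. Their hierarchical scheme was developed further in \cite{arb,ol,hc}.

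One approach to general traffic bounds distance-weighted sums of rates \cite{gk,xk,jvk,ajv}. In the protocol model, such bounds were applied at many scales at once in \cite{ssg}. Another approach imports the flow-cut theorems of wired networks \cite{llr}; see \cite{msl} for the protocol model and \cite{kv} for fading networks. For dense networks with time-varying fading, Niesen \cite{dense} approximated the unicast and multicast regions within $O(\log n)$.

The closest work, and the best result we know of on the capacity region of extended networks, is that of Niesen, Gupta, and Shah \cite{ngs}. They describe the balanced unicast and multicast regions by the cuts around dyadic squares and single nodes. Their outer bound loses $O(\log^6n)$. Their inner bound loses $n^{o(1)}$, which they indicate can be made essentially $\exp(O(\sqrt{\log n}))$. For $\alpha>3$ they sketch an approximation within $O(\log^8n)$, and for $\alpha>5$ they remove the balance assumption.

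\subsection{Our Contributions}

First, we give a region that approximates the balanced unicast capacity region within a constant for every $\alpha\neq3$. The result covers all \emph{light} traffic, in which no single node sends or receives more than an inverse polylogarithmic rate. Every achievable traffic matrix becomes light after division by a polylogarithm, so polylogarithmic approximations follow for all balanced traffic. For $\alpha>3$ our converse uses the recent theorem that planar metrics embed into $L_1$ with constant distortion \cite{planar}. At $\alpha=3$ we obtain only a factor $O(\log^2n)$.

Second, we show that the cut polytope of \cite{ngs} cannot give a constant factor. For light traffic and $\alpha\neq3$, its error is exactly $\Theta(\log n)$, for unicast and for multicast.

The main new tool is an outer bound for $\alpha<3$. We estimate the signal of a node from the information available beyond distance $r$, and let $r$ vary. These estimates form a martingale. The I-MMSE identity \cite{gsv} charges the traffic of each length to the increments of this martingale near that length, and orthogonality of the increments makes all lengths share one power budget. Estimation errors have been used before to evaluate information in channels with feedback \cite{kzz} and to prove the converse for the Gaussian broadcast channel \cite{gwsv}.

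\subsection{Organization}

Section \ref{sec:model} fixes the model and Section \ref{sec:main} states the results. Section \ref{sec:examples} gives examples that show their sharpness, and Section \ref{sec:schemes} outlines the schemes. The proofs occupy Sections \ref{sec:aux}--\ref{sec:pmc}. Sections \ref{sec:disc} and \ref{sec:concl} describe what remains open and conclude.

\section{Models and Notation}
\label{sec:model}

\subsection{Network Model}

The model is that of \cite{ngs}. The node set $V$ consists of $n$ independent uniform points of $A=[0,\sqrt n]^2$. In slot $t$, node $v$ receives
\[
y_v[t]=\sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t],\qquad
h_{u,v}[t]=r_{u,v}^{-\alpha/2}\exp(\sqrt{-1}\,\theta_{u,v}[t]).
\]
Here $\alpha>2$, $r_{u,v}$ is the Euclidean distance, and the noises are i.i.d.\ standard complex Gaussian. Each node has average power at most $1$. In each slot the phases are i.i.d.\ uniform on $[0,2\pi)$. The array of phases is a stationary ergodic process in $t$ under \emph{fast fading}, and does not depend on $t$ under \emph{slow fading}. All nodes know all current gains. Probabilities in the theorems refer to the placement and, under slow fading, also to the phases.

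\subsection{Traffic Model}

A multicast traffic matrix $\lambda$ specifies independent messages of rates $\lambda_{u,W}$ from $u\in V$ to all members of $W\subset V$. Unicast traffic $(\lambda_{u,w})$ is the case of singleton $W$. The achievable matrices form the capacity regions $\Lmc$ and $\Luc$. For $S\subset V$ put
\[
\Out(S)=\sum_{u\in S}\sum_{W\not\subset S}\lambda_{u,W},\qquad
\In(S)=\sum_{u\notin S}\sum_{W\cap S\neq\emptyset}\lambda_{u,W}.
\]

The \emph{dyadic squares} arise by repeatedly cutting $A$ into four equal parts. We write $s_Q$ for the side of $Q$. Fix any dyadic side length $b=b(n)$ with
\[
\log^8n\leq b\leq n^{o(1)}.
\]
The main case is $b=\Theta(\log^8n)$. Dyadic squares of side $b$ are called \emph{cells}, and $\mc D$ is the family of dyadic squares of side at least $b$, including $A$.

For $\gamma\geq1$, the cone $\mc B_\gamma$ of \emph{$\gamma$-balanced} traffic is defined by $\In(Q)\leq\gamma\Out(Q)$ for all $Q\in\mc D$. It contains all symmetric unicast traffic. The definition in \cite{ngs} corresponds to $b^2=2^{\sqrt{\log_2n}}$, up to rounding.

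The set $\mc L$ of \emph{light} traffic is defined by
\[
\Out(\{u\})+\In(\{u\})\leq\eta\quad\text{for all }u\in V,
\]
where $\eta=b^{-4\alpha}$ if $\alpha\geq3$, and $\eta=b^{-4\alpha/(3-\alpha)}$ if $\alpha<3$.

\subsection{Notational Conventions}

Logarithms are natural and $n$ is large. The letter $K$ denotes a positive constant that depends only on $\alpha$ and may change between occurrences; numbered constants are fixed. We set
\[
\ald=\min\{3,\alpha\},\qquad
\zeta=\begin{cases}1,&\alpha\neq3,\\ \log^2n,&\alpha=3.\end{cases}
\]
A region $S$ also stands for the nodes in it, and $\#S$ is their number. Two squares \emph{touch} if their closures meet. The concentric dilates $3Q$ and $5Q$ are always intersected with $A$. Sums over $s$ run over dyadic side lengths.

\section{Main Results}
\label{sec:main}

\subsection{Balanced Unicast Capacity Region}

For $\alpha\leq3$, let $\Ls$ be the set of unicast matrices satisfying
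\begin{equation}
\label{eq:star}
\sum_{(u,w):\,u\in Q\text{ or }w\in Q}\lambda_{u,w}\min\{r_{u,w},s_Q\}^{\alpha-2}\leq s_Q^2
\qquad\text{for all }Q\in\mc D.
\end{equation}
For $\alpha>3$, let $\Gamma$ be the undirected grid graph whose vertices are the cells and whose edges join cells with a common side. Let $\Ls$ be the set of unicast matrices that can be fractionally routed in $\Gamma$, between the cells of the sources and the destinations, when every edge has capacity $b$.

\begin{theorem}
\label{thm:uc}
Let $\alpha>2$, and let the fading be fast or slow. There is a constant $K$ such that, with probability $1-o(1)$, for all $\gamma\geq1$,
\[
K^{-1}(\Ls\cap\mc L)\subset\Luc,\qquad
\Luc\cap\mc L\cap\mc B_\gamma\subset K\gamma\zeta\,\Ls.
\]
If $\alpha\geq4$, then moreover $\Luc\subset K\Ls$.
\end{theorem}

Thus, for $\alpha\neq3$ and bounded $\gamma$, the light balanced parts of $\Luc$ and $\Ls$ agree within a constant factor in every direction. The theorem of \cite{planar} is used only for the outer bound when $\alpha>3$. Using Rao's earlier embedding \cite{rao} in its place costs a factor $O(\sqrt{\log n})$ there. Nothing else in the paper depends on either result.

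\subsection{Balanced Multicast Capacity Region}

Let $\Lh$ be the set of multicast matrices satisfying the dyadic cut constraints
\[
\Out(Q)+\In(Q)\leq s_Q^{4-\ald}\qquad\text{for all }Q\in\mc D.
\]

\begin{theorem}
\label{thm:mc}
Let $\alpha>2$, and let the fading be fast or slow. There is a constant $K$ such that, with probability $1-o(1)$, for all $\gamma\geq1$,
\[
(K\log n)^{-1}(\Lh\cap\mc L)\subset\Lmc,\qquad
\Lmc\cap\mc B_\gamma\subset K\gamma\zeta\,\Lh.
\]
If $\alpha\geq4$, then moreover $\Lmc\subset K\Lh$. For $\alpha\neq3$ and $\gamma=1$, both factors have the best possible order, even for light symmetric unicast traffic.
\end{theorem}

\subsection{Implications of Theorems \ref{thm:uc} and \ref{thm:mc}}

Inequality \eqref{eq:star} is an energy budget. Carrying one nat over distance $r$ costs energy of order $r^{\alpha-2}$, and the nodes in and around $Q$ have total power of order $s_Q^2$. For $\alpha<3$, these budgets are the only obstructions to light balanced unicast traffic. For $\alpha>3$, arbitrary coding and cooperation gain at most a constant factor over multi-hop routing for such traffic. Membership in $\Ls$ is decidable in polynomial time, by evaluating \eqref{eq:star} or by solving a linear program.

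For traffic that need not be light, we obtain the following form of the main theorems of \cite{ngs}. Let $\Lh_0$ be the polytope used there, given by $\Out(Q)\leq s_Q^{4-\ald}$ for $Q\in\mc D$ and $\Out(\{u\})+\In(\{u\})\leq1$ for $u\in V$.

\begin{corollary}
\label{cor:all}
For every $\alpha>2$ and both types of fading, with probability $1-o(1)$,
\[
\frac{\eta}{K\gamma\log n}\,(\Lh_0\cap\mc B_\gamma)\subset\Lmc\cap\mc B_\gamma\subset K\log^2n\,(\Lh_0\cap\mc B_\gamma).
\]
For $b=\Theta(\log^8n)$ and bounded $\gamma$, the gap is polylogarithmic.
\end{corollary}

\section{Example Scenarios}
\label{sec:examples}

The examples use the fact that, with high probability, every $Q\in\mc D$ holds between $s_Q^2/2$ and $2s_Q^2$ nodes (Lemma \ref{lem:reg}).

\begin{example}
\label{ex:scales}
\emph{Traffic at many scales.}
Let $\alpha\neq3$. For each dyadic $s\geq n^{1/4}$, let $\lambda^{(s)}$ give rate $s^{-\ald}$ to every ordered pair of distinct nodes in a common dyadic square of side $s$. Each node sends and receives at most $4s^{2-\ald}$ in total. Hence $\lambda=\sum_sc_s\lambda^{(s)}$ is light and symmetric for all $c_s\in[0,1]$.

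The traffic across the boundary of $Q$ is at most $2s_Q^2\sum_{s>s_Q}4c_ss^{2-\ald}$, and at least $c_{2s_Q}s_Q^{4-\ald}/K$. So the smallest dilate of $\Lh$ that contains $\lambda$ has a factor of order $\max_sc_s$.

Achievability is governed instead by $\sum_sc_s$. Each $\lambda^{(s)}$ lies in $K\Ls$. This follows from \eqref{eq:star} if $\alpha<3$, and by routing along a row and then a column if $\alpha>3$. By Theorem \ref{thm:uc} and time sharing, $\lambda$ is achievable if $\sum_sc_s\leq1/K$. Conversely, a constant fraction of the pairs in a square of side $s$ are at distance at least $s/2$, so
\[
\sum_{u,w}\lambda_{u,w}\min\{r_{u,w},\sqrt n\}^{\ald-2}\geq\frac nK\sum_sc_s.
\]
By Lemma \ref{lem:weighted} below, $\lambda$ is achievable only if $\sum_sc_s\leq K$.
\end{example}

\begin{example}
\label{ex:beam}
\emph{Balance is needed for $\alpha<4$.}
Fix $0<\epsilon<\min\{1-\alpha/4,\alpha/2-1\}$. Let $Q$ be a dyadic square of area $\Theta(n^\epsilon)$ in a corner of $A$. Give each $w\in Q$ its own dyadic square $P_w$ of area $\Theta(n^{1-\epsilon})$ in the opposite quadrant, with the $P_w$ disjoint, and a source in $P_w$. By Theorem \ref{thm:mc}, every source can multicast to all of its square at rate $\eta/(K\log n)$.

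Next, every $u\in P_w$ sends $\exp(-\sqrt{-1}\,\theta_{u,w})\xi_w$, where $\xi_w=\pm1$ is a code symbol for $w$. The amplitude at $w$ is at least $n^{1-\epsilon-\alpha/4}/K\geq1$. The interference power, summed over all $w\in Q$, has mean $O(n^{\epsilon+1-\alpha/2})=o(1)$ over the phases. It is therefore below $1$ with probability $1-o(1)$, and then all these links have constant rate (Lemma \ref{lem:decode}). We obtain achievable light unicast traffic with $\In(Q)=n^{\epsilon-o(1)}$. Both $\Ls$ and $\Lh$ limit this traffic to $O(n^{\epsilon(2-\ald/2)})$, which is smaller by a power of $n$.
\end{example}

\section{Communication Schemes}
\label{sec:schemes}

\subsection{Small Path-Loss Exponents}

For $\alpha\leq3$ we keep the routing principle of \cite{ngs}: a message is spread over growing squares around its source and gathered over shrinking squares around its destination. Three changes make the loss constant.

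First, a message may pass directly between touching squares, so a short flow is not penalized for crossing the boundary of a large square. Second, each step is implemented by the multiple-access recursion of \cite{ol}, with random relays as in \cite{valiant} and a large but fixed ratio between successive sides. Quantization multiplies the data by a constant at each stage, while the energy per nat falls by a larger constant. Third, nodes that already spend much power on short flows are excused from longer ones. Condition \eqref{eq:star} ensures that a constant fraction of each square remains available. This adapts the passage from Carleson packing conditions to sparse families in dyadic analysis \cite{ln}.

\subsection{Large Path-Loss Exponents}

For $\alpha>3$ we use percolation highways as in \cite{fdtt}. They are assembled into $\Theta(b)$ copies of $\Gamma$, each with constant edge capacity.

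\section{Auxiliary Lemmas}
\label{sec:aux}

We first isolate the properties of the placement and the phases that we need. We then prove the outer bounds, and finally construct the schemes.

\subsection{Regularity Lemmas}

Let $s_0\in[1,2)$ and $s_1\in[3,6)$ be dyadic side lengths. Dyadic squares of side $s_1$ are called \emph{sites}, and $m=b/s_1$. The placement is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] Distinct nodes are at distance at least $1/n$.
\item[(R2)] Every rectangle of area $a\geq\log^2n$ that is a union of dyadic squares of side $s_0$ holds between $a/2$ and $2a$ nodes.
\item[(R3)] Every rectangle formed by two adjacent cells is crossed lengthwise by $m/2$ disjoint paths of nonempty sites, in which consecutive sites share a side.
\end{itemize}

A \emph{block} of side $s\geq s_0$ is an ordered pair $(P,P')$ of distinct dyadic squares of side $s$ whose parents touch or coincide. If $s>s_0$, we also require that $P$ and $P'$ do not touch. Any ordered pair of points in different squares of side $s_0$ belongs to exactly one block. Each square is the first member of at most $35$ blocks and the second member of at most $35$. Points in a block of side $s$ are within $\ell_\infty$-distance $4s$ of each other.

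Let $H_{P,P'}$ be the channel matrix from $P$ to $P'$, and let $\|\cdot\|$ be the operator norm. We use the following bound \cite[Theorem 4.4.5]{ver}, applied to real and imaginary parts. There is an absolute constant $C\geq1$ such that a $p\times p'$ matrix $G$ with independent mean-zero entries of modulus at most $1$ satisfies
\begin{equation}
\label{eq:rm}
\Pp\big(\|G\|>C(\sqrt p+\sqrt{p'}+x)\big)\leq4e^{-x^2}\qquad(x>0).
\end{equation}
Put $K_0=5C$. The \emph{excess} of a block of side $s$ is
\[
\Xi(P,P')=\ind\big\{\|H_{P,P'}\|>K_0s^{1-\alpha/2}\big\}\;\#P'\,\log\big(1+s^{\alpha-2}\|H_{P,P'}\|^2\big).
\]
A slot is \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] If $P,P'$ are non-touching dyadic squares of equal side $s\geq\log n$ at distance $d$, then $\|H_{P,P'}\|\leq K_0s\,d^{-\alpha/2}$.
\item[(G2)] For any two distinct touching cells, the blocks of side less than $\log n$ that lead from the first cell to the second have total excess at most $K_1b$.
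\end{itemize}
By (G1), blocks of side at least $\log n$ have zero excess in a good slot.

\begin{lemma}
\label{lem:reg}
For a suitable $K_1$, with probability $1-o(1)$ the placement is regular and $\Pp(\text{slot $t$ is bad}\mid V)\leq n^{-3}$.
\end{lemma}

\begin{proof}
A union bound over pairs gives (R1). The Chernoff bound and a union bound over $O(n^2)$ rectangles give (R2).

Suppose (R3) fails for a rectangle. By Menger's theorem, fewer than $m/2$ sites meet all its crossings. By planar duality, its long sides are then joined by a self-avoiding path of $k\geq m$ consecutively touching sites, at least half of them empty. Any $j$ given sites are all empty with probability at most $e^{-9j}$. The failure probability is thus at most $2m\sum_{k\geq m}(16e^{-9/2})^k=o(1/n)$, and there are at most $2n$ rectangles.

For a regular placement, \eqref{eq:rm} with $x=s$ shows that (G1) fails with probability at most $Kn^2e^{-\log^2n}$.

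For (G2), first let $V$ be a Poisson process of unit intensity on $A$. Bounding the operator norm by the Frobenius norm gives
\[
\Xi(P,P')\leq\#P'\sum_{u\in P,\,v\in P'}\log\big(1+(s/r_{u,v})^\alpha\big).
\]
Given the numbers of nodes, each logarithm has bounded second moment, even if the squares touch. Hence $\E\,\Xi^2\leq Ks^{12}$. If $s>s_0$, then $\Pp(\Xi>0)\leq6e^{-s^2}$: each square holds more than $4s^2$ nodes with probability at most $e^{-s^2}$, and otherwise \eqref{eq:rm} applies to $s^{\alpha/2}H_{P,P'}$. By the Cauchy--Schwarz inequality, $\E\,\Xi\leq K$ for all $s\geq s_0$.

For a regular placement of $n$ nodes and $s<\log n$, we have $\Xi\leq K\log^3n$. We may therefore truncate $\Xi$ at this value. Between two touching cells there are at most $Kb/s$ blocks of side $s$. They split into a bounded number of families in which no two blocks share a square, and the excesses within a family are independent. By Hoeffding's inequality, the truncated sum over a family exceeds its mean by $b/\sqrt s$ with probability at most $\exp(-b/(K\log^6n))\leq\exp(-\log^2n/K)$. If no such deviation occurs, the total is at most $K\sum_{s\geq s_0}(b/s+b/\sqrt s)\leq K_1b$.

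Conditioning on $\#A=n$ multiplies probabilities by at most $K\sqrt n$. So, in the original model, the probability that the placement is regular and slot $t$ is bad is at most $n^{-4}$. Markov's inequality completes the proof.
\end{proof}

From now on we fix a placement as in Lemma \ref{lem:reg}. Under slow fading we also fix phases for which the slots are good. In both cases each slot is bad with probability at most $n^{-3}$.

\subsection{Converse Lemmas}

Fix an achievable $\lambda$ and consider codes of block length $T\to\infty$. Let $\mc H$ be the $\sigma$-field generated by the whole fading process and any randomness used by the code. Let $M(S)$ denote the messages with source in $S$. We write $\Eb$ for an expectation averaged over $t\leq T$.

For $S\subset V$ and $v\notin S$, put
\[
f_v[t]=\sum_{u\in S}h_{u,v}[t]x_u[t],\qquad p_v[t]=\E\big(|f_v[t]|^2\mid\mc H\big).
\]
By (R1), $\Eb\,p_v\leq n^{2+\alpha}$. Jensen's inequality gives
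\begin{equation}
\label{eq:crude}
\Eb\log(1+p_v)\leq K\log n,\qquad
\sum_{v\notin S}\Eb\big(\ind_{\text{bad}}\log(1+p_v)\big)\leq n^{-2}\log(1+n^{5+\alpha})\leq1.
\end{equation}

Let $M',M''$ be disjoint collections of messages. Suppose that each message of $M'$ with source in $S$ has a destination outside $S$, and let $R$ be the total rate of these messages. Fano's inequality and the chain rule give
\begin{equation}
\label{eq:fano}
R\leq\frac1T\sum_{t=1}^TI\big(M';y_{S^c}[t]\mid\mc C_t\big)+o_T(1),
\end{equation}
where $\mc C_t$ is generated by $\mc H$, $M(S^c)$, $M''$, and the outputs of $S^c$ before slot $t$. The inputs $x_{S^c}[t]$ are $\mc C_t$-measurable, so their contribution can be subtracted from the outputs.

Our first bound evaluates cuts without logarithmic losses. The \emph{boundary} of a union $S$ of cells consists of the cell sides that separate $S$ from $A\setminus S$.

\begin{lemma}
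\label{lem:cut}
Let $\lambda\in\Lmc$ and $L\geq b$. Let $S$ be a union of cells whose boundary is covered by two connected curves, each of length at most $L$.
\begin{itemize}
\item[(a)] If $S$ has diameter at most $L$, then $\Out(S)\leq K\zeta L^{4-\ald}$.
\item[(b)] If $\alpha\geq4$, then $\Out(S)\leq KL$, whatever the diameter of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:fano} and the Gaussian bound on entropy,
\[
\Out(S)\leq\sum_{v\notin S}\Eb\log(1+p_v)+o_T(1).
\]
Consider the blocks $\beta=(P,P')$ for which $P$ meets $S$ and $P'$ meets $A\setminus S$. For $v\in P'\setminus S$, define $p_{v,\beta}$ like $p_v$, but with senders in $P\cap S$ only. Take positive weights $\omega_s$ with $\sum_s1/\omega_s\leq1$, and write $s$ for the side of $\beta$. By the Cauchy--Schwarz inequality, $p_v\leq35\sum_\beta\omega_sp_{v,\beta}$. Hence
\[
\log(1+p_v)\leq35\sum_\beta\log(1+\omega_sp_{v,\beta}).
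\]
Let $e_\beta=\sum_{u\in P\cap S}\E(|x_u|^2\mid\mc H)$. By concavity, for $\#P'>0$,
\[
\sum_{v\in P'\setminus S}\log(1+\omega_sp_{v,\beta})
\leq\#P'\log\Big(1+\frac{\omega_s\|H_{P,P'}\|^2e_\beta}{\#P'}\Big)
\leq\Xi(\beta)+K_0^2\omega_ss^{2-\alpha}e_\beta.
\]
The last step uses $\log(1+x)\leq x$ if $\|H_{P,P'}\|\leq K_0s^{1-\alpha/2}$. Otherwise it uses $\log(1+xy)\leq\log(1+x)+y$ with $x=s^{\alpha-2}\|H_{P,P'}\|^2$.

In a good slot, each of these blocks with positive excess joins two touching cells on opposite sides of the boundary. There are at most $KL/b$ such pairs of cells, so the total excess is at most $KL$. Bad slots contribute at most $1$, by \eqref{eq:crude}. Let $N_s$ count the nodes of $S$ within $\ell_\infty$-distance $4s$ of the boundary. The power constraint now gives $\Out(S)\leq KL+K\sum_s\omega_ss^{2-\alpha}N_s$. Optimizing the weights yields
\begin{equation}
\label{eq:cut}
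\Out(S)\leq KL+K\Big(\sum_{s\geq s_0}s^{1-\alpha/2}\sqrt{N_s}\Big)^2.
\end{equation}

By (R2), $N_s\leq Ks(L+s)$. For $s\leq b$ this follows by taking a rectangle around each boundary segment. For $s>b$ it follows by covering the neighborhood of the curves with $K(L/s+1)$ dyadic squares of side $s$.

In case (a) we also have $\#S\leq KL^2$, so $N_s\leq KL\min\{s,L\}$. The sum in \eqref{eq:cut} is then at most
\[
K\sqrt L\sum_{s_0\leq s\leq L}s^{(3-\alpha)/2}+KL\sum_{s>L}s^{1-\alpha/2}\leq K\sqrt\zeta\,L^{2-\ald/2}.
\]
In case (b) it is at most $K\sqrt L+K\log n\leq K\sqrt L$.
\end{proof}

The next lemma couples the different length scales.

\begin{lemma}
\label{lem:weighted}
For $\lambda\in\Luc\cap\mc L$ and $Q\in\mc D$,
\[
\sum_{u\in Q}\sum_{w\in V}\lambda_{u,w}\min\{r_{u,w},s_Q\}^{\ald-2}\leq K\zeta s_Q^2.
\]
\end{lemma}

\begin{proof}
First let $\alpha\geq3$. Pairs with $w\notin Q$ contribute at most $s_Q\Out(Q)\leq K\zeta s_Q^2$. If $w\in Q$, then $r_{u,w}\leq b(2+k)$, where $k$ is the number of lines of the cell grid that separate $u$ from $w$. At most $2s_Q/b$ such lines cross $Q$. Each cuts $Q$ into two rectangles, whose outflows are at most $K\zeta s_Q$ by Lemma \ref{lem:cut}. The remaining term is at most $2b\eta\,\#Q\leq Ks_Q^2$. This proves the claim for $\alpha\geq3$.

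Now let $\alpha<3$.

\emph{Step 1: classes of messages.}
Put $r_j=2^jb$ for $j\geq0$. Let $M_j$ be the collection of messages $(u,w)$ with
\[
u\in Q,\qquad r_j\leq\min\{\|u-w\|_\infty,s_Q\}<2r_j.
\]
Let $R_j$ be their total rate, and write $M_{>j}=\bigcup_{k>j}M_k$. Let $j_0$ be the least $j$ with $r_j^{3-\alpha}\geq b^2$. Messages from $Q$ that lie in no class $j\geq j_0$ contribute at most $K\eta s_Q^2r_{j_0}^{\alpha-2}\leq Ks_Q^2$. It remains to prove
\begin{equation}
\label{eq:goal}
\sum_{j\geq j_0}r_j^{\alpha-2}R_j\leq Ks_Q^2.
\end{equation}

\emph{Step 2: splitting the power of a node.}
For $\tau\in[0,1]$ define $y_v^\tau[t]=\sqrt\tau\sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t]$. For fixed $(t,\tau)$ and $B\subset V$, let $\mc F(B)$ be generated by $\mc H$, $M(B)$, the outputs of $B$ before slot $t$, and $y_B^\tau[t]$. For $u\in V$ and $k\geq0$ put
\[
\mc G_{u,k}=\mc F\big(\{v:\|v-u\|_\infty\geq r_k\}\big)\vee\sigma(M_{>k}),
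\]
and let $\mc G_{u,-1}$ be the full $\sigma$-field. These fields decrease in $k$. In the rest of the proof, $\Eb$ also averages over uniform $\tau$. Set
\[
\pi_{u,k}=\Eb\,\big|\E(x_u[t]\mid\mc G_{u,k-1})-\E(x_u[t]\mid\mc G_{u,k})\big|^2,\qquad
\Pi_k=\sum_{u\in3Q}\pi_{u,k}.
\]
Martingale increments are orthogonal, so $\sum_{k\geq0}\pi_{u,k}\leq\Eb|x_u|^2\leq1$. Consequently,
\begin{equation}
\label{eq:budget}
\sum_{k\geq0}\Pi_k\leq18s_Q^2.
\end{equation}

\emph{Step 3: one cut.}
Fix $j\geq j_0$ with $r_j\leq s_Q$. Let $S$ be a half-open axis-parallel square of side $r_j$ in an arbitrary position. Every message of $M_j$ with source in $S$ has its destination outside $S$. Let $R_j(S)$ be the total rate of these messages. We apply \eqref{eq:fano} with $M'=M_j$ and $M''=M_{>j}$.

The I-MMSE identity \cite[Theorem 2]{gsv}, in complex form, states that a square-integrable random vector $f$ and an independent standard complex Gaussian vector $z$ satisfy
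\[
I(f;f+z)=\int_0^1\E\big\|f-\E(f\mid\sqrt\tau f+z)\big\|^2\,d\tau.
\]
Take $f=(f_v[t])_{v\notin S}$. Put $\mc A=\mc F(S^c)\vee\sigma(M_{>j})$ and $\mc A'=\mc A\vee\sigma(M_j)$. The noise in slot $t$ is independent of $(f,M_j,\mc C_t)$. Using the identity conditionally, twice, we obtain
\begin{align*}
I(M_j;y_{S^c}[t]\mid\mc C_t)
&=I(f;y_{S^c}[t]\mid\mc C_t)-I(f;y_{S^c}[t]\mid\mc C_t,M_j)\\
&=\int_0^1\E\big\|\E(f\mid\mc A')-\E(f\mid\mc A)\big\|^2\,d\tau.
\end{align*}
With $\Delta_u=\E(x_u[t]\mid\mc A')-\E(x_u[t]\mid\mc A)$, this gives
\begin{equation}
\label{eq:immse}
R_j(S)\leq\sum_{v\notin S}\Eb\Big|\sum_{u\in S}h_{u,v}\Delta_u\Big|^2+o_T(1).
\end{equation}

For $u\in S$, let $d_u$ be its distance from the perimeter of the square $S$. Let $i$ be the least nonnegative integer with $d_u<r_i$; then $i\leq j$. We have
\[
\mc G_{u,j}\subset\mc A\subset\mc A'\subset\mc G_{u,i-1}.
\]
The first inclusion holds because nodes at $\ell_\infty$-distance at least $r_j$ from $u$ lie outside $S$. The last is trivial if $i=0$. If $i\geq1$, it holds because all nodes outside $S$ are at $\ell_\infty$-distance at least $r_{i-1}$ from $u$, and $j>i-1$. Therefore
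\begin{equation}
\label{eq:delta}
\Eb|\Delta_u|^2\leq\sum_{k=0}^j\pi_{u,k}\ind\{d_u<r_k\}.
\end{equation}

Conditionally on $\mc H$, the term of $v$ in \eqref{eq:immse} at $(t,\tau)$ is at most the mean-square error of $f_v$ given $\mc A$. Linear estimation from $y_v^\tau[t]$ bounds this by $p_v/(1+\tau p_v)$, whose integral over $\tau$ is $\log(1+p_v)$. At most $Kbr_j$ nodes outside $S$ are within $\ell_\infty$-distance $4b$ of $S$. By \eqref{eq:crude}, these nodes and the bad slots together contribute at most $Kb^2r_j$ to \eqref{eq:immse}.

Call the other nodes outside $S$ \emph{far}. If $u\in S$ and $v$ is far, then $(u,v)$ belongs to a block of some side $s>b$, and $d_u\leq4s$. In a good slot, the matrix formed by all blocks of side $s$ has norm at most $35K_0s^{1-\alpha/2}$. Hence, in a good slot,
\begin{equation}
\label{eq:far}
\Big(\sum_{v\text{ far}}\Big|\sum_{u\in S}h_{u,v}\Delta_u\Big|^2\Big)^{1/2}
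\leq K\sum_{s>b}s^{1-\alpha/2}\Big(\sum_{u\in S:\,d_u\leq4s}|\Delta_u|^2\Big)^{1/2}.
\end{equation}

\emph{Step 4: averaging over cuts.}
Shift a grid of side $r_j$ uniformly at random, and let $S$ range over its squares that meet $Q$. There are at most $4s_Q^2/r_j^2$ of them, their nodes lie in $3Q$, and $\sum_SR_j(S)=R_j$. For each node, $\Pp(d_u\leq x)\leq4x/r_j$ under the shift. The numbers $\pi_{u,k}$ do not depend on the shift.

Sum \eqref{eq:immse} over $S$ and average over the shift. By \eqref{eq:far}, Minkowski's inequality, and \eqref{eq:delta},
\[
R_j\leq K\bigg(\sum_{s>b}s^{1-\alpha/2}\Big(\sum_{k=0}^j\Pi_k\frac{\min\{s,r_k\}}{r_j}\Big)^{1/2}\bigg)^2+\frac{Kb^2s_Q^2}{r_j}+o_T(1).
\]
Let $\epsilon=(3-\alpha)/2$. For $k\leq j$ we have $\min\{s,r_k\}\leq r_k^\epsilon\min\{s,r_j\}^{1-\epsilon}$. Since $2<\alpha<3$,
\[
\sum_ss^{1-\alpha/2}\min\{s,r_j\}^{(1-\epsilon)/2}\leq Kr_j^{\epsilon/2}.
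\]
It follows that
\[
r_j^{\alpha-2}R_j\leq K\sum_{k=0}^j2^{-\epsilon(j-k)}\Pi_k+Kb^2r_j^{\alpha-3}s_Q^2+o_T(1).
\]
Sum over $j\geq j_0$ with $r_j\leq s_Q$, use \eqref{eq:budget} and the definition of $j_0$, and let $T\to\infty$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Achievability Lemmas}

We build reliable bit pipes between nodes, using only good slots. By ergodicity, at least half of a long block of slots is good with probability tending to one.

A scheme has \emph{time} $c$ and \emph{power} $c'$ at node $u$ if, in order to carry $RT$ nats on each of its pipes of rate $R$, it uses $cT$ good slots and energy $c'T$ at $u$. Its \emph{cost} is the maximum of its time and all its powers. Costs are subadditive and scale linearly with the rates. Thus traffic that can be served at cost $K$ is achievable after division by a constant.

Pipes are composed by pipelining: data received in one frame are forwarded in the next. Each frame uses fresh random codebooks, so the data on different pipes need not be independent. All energy bounds below hold for every choice of codebooks, so this randomness can be fixed at the end.

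\begin{lemma}
\label{lem:decode}
Suppose a sender uses a random codebook of independent uniform signs $\xi[t]$, and a decoder has real statistics $\hat\xi[t]$ that are independent of the unsent codewords. Suppose that, given the fading and the data, the pairs $(\xi[t],\hat\xi[t])$ are independent over $t$, have uniformly bounded fourth moments, and satisfy $\E\,\xi\hat\xi=1$ and $\E\,\hat\xi^2\leq B$. Then every rate below $1/(16B)$ per use is achievable.
\end{lemma}

\begin{proof}
Over $N$ uses, $\sum\xi\hat\xi\geq N/2$ and $\sum\hat\xi^2\leq2BN$ with probability tending to one. On this event, Hoeffding's inequality shows that any given unsent codeword has correlation at least $N/2$ with $\hat\xi$ with probability at most $e^{-N/(16B)}$. A union bound finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $r\geq1$ and tile the plane by squares of side $r$. Suppose a set of pipes have length at most $r$, and that those starting in any one tile have total rate at most $R$. Then the pipes can be implemented at cost $KRr^\alpha$.
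\end{lemma}

\begin{proof}
Color the tiles periodically with nine colors and activate one color at a time. In each active tile, one sender $u$ transmits $r^{\alpha/2}\xi$. Its receiver $v$ forms $\hat\xi=\operatorname{Re}\big(y_v/(r^{\alpha/2}h_{u,v})\big)$. The $j$th ring of active tiles has at most $8j$ senders, all at distance at least $jr$ from $v$. So $\E\,\hat\xi^2\leq2+8\sum_jj^{1-\alpha}\leq K$. By Lemma \ref{lem:decode}, time $KR$ suffices.
\end{proof}

For light traffic, Lemma \ref{lem:short} with $r=3b$ provides \emph{local access} at cost $K\eta b^{2+\alpha}\leq K$. By this we mean that each source can distribute the pieces of its messages within its cell, each destination can collect its pieces from its cell, and pairs in touching cells can communicate directly.

A \emph{team system} consists of sets $U(s)\subset V$, one for each dyadic $s\geq b$, such that
\[
U(b)=V,\qquad U(2s)\subset U(s),\qquad \#\big(U(s_Q)\cap Q\big)\geq s_Q^2/4\quad(Q\in\mc D).
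\]
The \emph{team} of $Q$ is $U_Q=U(s_Q)\cap Q$. An \emph{exchange at $Q$ of intensity $\rho$} is a pipe of rate $\rho/s_Q^2$ between every ordered pair of nodes in $U(s_Q)\cap3Q$.

\begin{lemma}
\label{lem:step}
There is a constant $K_2\geq1$ with the following property. Fix a team system, an integer $q\geq3$, and a side $s\geq2^qb$, and put $s'=2^{-q}s$. Exchanges of intensities $\rho_Q$ at all squares $Q$ of side $s$ can be implemented using
\begin{itemize}
\item[(a)] transmissions with time $K(q)\max_Q\rho_Q$, and with power
\[
K(q)\,s^{\alpha-2}\,\ind\{u\in U(s')\}\sum_{Q:\,u\in3Q}\rho_Q
\]
at each node $u$, together with
\item[(b)] an exchange of intensity $K_2\sum_{Q:\,P\subset3Q}\rho_Q$ at each square $P$ of side $s'$.
\end{itemize}
Here $K(q)$ depends on $q$ and $\alpha$, while $K_2$ does not depend on $q$.
\end{lemma}

\begin{proof}
In this proof, constants written $K$ do not depend on $q$. The region $3Q$ consists of $k$ subsquares of side $s'$, where $4^q\leq k\leq9\cdot4^q$. The endpoints of every required pipe belong to the teams of their subsquares.

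Split the data of each pipe evenly among the team members of all subsquares of $3Q$ that touch the subsquare of neither endpoint. There are at least $(k-18)s'^2/4\geq s^2/8$ such relays, and $\#(3Q)\leq18s^2$. It thus suffices to provide pipes of rate $\mu=288\rho_Q/s^2$ from every node of $U_P$ to every node of $U_{P'}$, for all non-touching subsquares $P,P'$ of $3Q$.

Color the squares $Q$ periodically with sixteen colors and activate one color at a time. Within an active $3Q$, treat the triples $(P,P',w)$ with $w\in U_{P'}$ one after another. Let $d$ be the distance between $P$ and $P'$, so $s'\leq d\leq5s$. Every $u\in U_P$ encodes its data for $w$ into signs $\xi_u$ and sends $(d^{\alpha/2}/s')\xi_u$. Every $v\in U_{P'}$ rounds the real and imaginary parts of its output to adjacent integers, independently and without bias. Call the rounded vector $\hat y$.

By (G1), the signal from $P$ has a covariance matrix of norm at most $K_0^2$ at $U_{P'}$. The $j$th ring of other active regions contains at most $8j$ transmitting subsquares, all at distance at least $js$. By (G1) again, each contributes norm at most $K_0^2(5/j)^\alpha$. Noise and rounding contribute at most $2$. These contributions are uncorrelated, so
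\[
\|\E\,\hat y\hat y^\dagger\|\leq K.
\]
For $u\in U_P$, let $g_u=(d^{\alpha/2}/s')(h_{u,v})_{v\in U_{P'}}$. All distances involved are at most $4d$, so $\|g_u\|^2\geq4^{-1-\alpha}$. The statistic $\hat\xi_u=\operatorname{Re}(g_u^\dagger\hat y)/\|g_u\|^2$ therefore satisfies $\E\,\xi_u\hat\xi_u=1$ and $\E\,\hat\xi_u^2\leq K$. By Lemma \ref{lem:decode}, time $K\mu$ per triple suffices, provided that $w$ learns $\hat y$.

Each coordinate of $\hat y$ has bounded second moment. Unary coding thus describes a long block with $K$ nats per sample, with vanishing probability of overflow. Summing over $P$, each $v\in U_{P'}$ needs a pipe of rate $Kk\mu\leq K_2\rho_Q/s'^2$ to each $w\in U_{P'}$. These pipes are supplied by (b).

Finally, there are at most $2k^2s'^2$ triples, so the time used for $Q$ is at most $K(q)\rho_Q$. Only nodes of $U(s')\cap3Q$ transmit, each with instantaneous power at most $5^\alpha4^qs^{\alpha-2}$. This gives (a).
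\end{proof}

\begin{lemma}
\label{lem:all}
Suppose that nonnegative numbers $(\rho_Q)_{Q\in\mc D}$ satisfy
\begin{equation}
\label{eq:carleson}
\rho_Q\leq\eta,\qquad\sum_{P\in\mc D:\,P\subset Q}\rho_Ps_P^\alpha\leq s_Q^2\qquad(Q\in\mc D),
\end{equation}
where the sum includes $P=Q$. Then there is a team system for which exchanges of intensities $\rho_Q$ at all $Q\in\mc D$ can be implemented together at cost $K$.
\end{lemma}

\begin{proof}
\emph{Teams.} Put $a_Q=\rho_Qs_Q^{\alpha-2}\leq1$ and
\[
F_s(u)=\sum_{Q\in\mc D:\,s_Q<s,\ u\in5Q}a_Q,\qquad U(s)=\{u:F_s(u)\leq5000\}.
\]
Let $P$ have side $s$. Every smaller $Q$ for which $5Q$ meets $P$ lies in $5P$. By (R2) and \eqref{eq:carleson},
\[
\sum_{u\in P}F_s(u)\leq\sum_{Q\subset5P,\ s_Q<s}50s_Q^2a_Q\leq1250s^2.
\]
So at most $s^2/4$ of the at least $s^2/2$ nodes of $P$ are excluded, and the sets $U(s)$ form a team system. We also have
\begin{equation}
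\label{eq:F}
F_{2s}(u)\leq F_s(u)+25.
\end{equation}

\emph{Recursion.} Let $\delta=\alpha/2-1>0$, and fix $q\geq3$ with $9K_2\leq2^{q\delta-1}$. From here on $K(q)$ is a constant. Apply Lemma \ref{lem:step} at all sides $s\geq2^qb$, from the largest downwards. The total intensities that have to be provided satisfy
\[
\tilde\rho_P=\rho_P+K_2\sum_{Q:\,s_Q=2^qs_P,\ P\subset3Q}\tilde\rho_Q.
\]
This sum has at most nine terms, and each of them has $5P\subset5Q$. Iterating,
\begin{equation}
\label{eq:unroll}
\tilde\rho_P\leq\sum_{i\geq0}(9K_2)^i\sum_{Q:\,s_Q=2^{qi}s_P,\ 5P\subset5Q}\rho_Q,
\end{equation}
where each inner sum has at most $25$ terms.

\emph{Time.} We have $\rho_Q\leq\min\{\eta,s_Q^{-2\delta}\}\leq\sqrt\eta\,s_Q^{-\delta}$. Hence \eqref{eq:unroll} gives $\tilde\rho_P\leq50\sqrt\eta\,s_P^{-\delta}$. The transmissions of Lemma \ref{lem:step} at all sides together take time at most $K\sum_{s\geq b}s^{-\delta}\leq K$. The exchanges at sides below $2^qb$ are implemented by Lemma \ref{lem:short} with $r=5\cdot2^qb$, at cost $K\sqrt\eta\,b^{2+\alpha}\leq K$.

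\emph{Power.} By Lemma \ref{lem:step}(a) and \eqref{eq:unroll}, the power that node $u$ spends in the recursion is at most
\[
K\sum_{P:\,u\in3P\cap U(2^{-q}s_P)}\tilde\rho_Ps_P^{2\delta}
\leq K\sum_{i\geq0}(9K_2)^i2^{-2\delta qi}\sum_{Q:\,u\in5Q\cap U(2^{-q(i+1)}s_Q)}a_Q.
\]
Here only squares for which the argument of $U$ is at least $b$ are included. Let $s$ be the largest side that occurs in the last inner sum. That sum is at most $F_{2s}(u)$. Since $u\in U(2^{-q(i+1)}s)$, inequality \eqref{eq:F} gives $F_{2s}(u)\leq5000+25(q(i+1)+1)$. The power is therefore at most $K\sum_i2^{-i}(i+1)\leq K$.
\end{proof}

\begin{lemma}
\label{lem:grid}
At cost $K$, the network can implement $m/2$ copies of $\Gamma$. In each copy, every cell is represented by one of its nodes, and every edge by a pipe of unit rate in each direction.
\end{lemma}

\begin{proof}
Number the paths in each rectangle of (R3) from $1$ to $m/2$, and fix an index $i$. A cell lies in at most four of these rectangles, at least one horizontal and at least one vertical. Their $i$th paths have a connected union, because each horizontal path meets each vertical path inside the cell. Choose a site of this union inside the cell as the $i$th hub of the cell.

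The unions belonging to two adjacent cells share a path. Their hubs are thus joined by a simple path of sites within the two unions. A site lies on at most four numbered paths, and each numbered path is used for at most seven edges of $\Gamma$. So each site carries at most $28$ connections, over all $i$. Choose one node in each nonempty site and apply Lemma \ref{lem:short} with $r=3s_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:uc}}

\subsection{Inner Bound}

Let $\lambda\in\Ls\cap\mc L$. If $\alpha>3$, split each message evenly among the $m/2=b/(2s_1)$ copies of Lemma \ref{lem:grid}, and use the given routing in each copy. Every edge of every copy then carries rate at most $2s_1$. Together with local access, the cost is at most $K$.

Now let $\alpha\leq3$, and define
\[
\rho_Q=s_Q^{-2}\sum_{\substack{(u,w):\,u\in Q\text{ or }w\in Q\\ r_{u,w}\geq s_Q/2}}\lambda_{u,w}.
\]
Then $\rho_Q\leq2\eta$. By \eqref{eq:star},
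\[
\sum_{P\subset Q}\rho_Ps_P^\alpha
\leq2\sum_{(u,w):\,u\in Q\text{ or }w\in Q}\lambda_{u,w}\sum_{s\leq\min\{2r_{u,w},s_Q\}}s^{\alpha-2}\leq Ks_Q^2.
\]
After rescaling by a constant, Lemma \ref{lem:all} provides exchanges of intensities $16\rho_Q$ at cost $K$.

Pairs in touching cells are served by local access. For any other pair $(u,w)$, let $s>b$ be the smallest side at which the dyadic squares containing $u$ and $w$ touch or coincide. Then $r_{u,w}\geq s/2$. Spread the message evenly over the cell of $u$. Pass it through the teams of the ancestors of this cell up to side $s$, then to the team of the square of side $s$ that contains $w$, and then down to the cell of $w$, where $w$ collects it. At each stage the message is spread evenly over the current team.

A step between $Q$ and its parent, or from $Q$ to a touching square of the same side, joins two subsets of $U(s_Q)\cap3Q$ with at least $s_Q^2/4$ nodes each. It therefore needs intensity at most $16\lambda_{u,w}/s_Q^2$ from the exchange at $Q$. The pair uses each exchange at most once, and only at squares $Q$ that contain $u$ or $w$ and have $s_Q\leq2r_{u,w}$. So the intensities $16\rho_Q$ suffice.

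\subsection{Outer Bound for $\alpha\leq3$}

Let $\lambda\in\Luc\cap\mc L\cap\mc B_\gamma$ and $Q\in\mc D$. The terms of \eqref{eq:star} with $u\in3Q$ sum to at most $K\zeta s_Q^2$, by Lemma \ref{lem:weighted} applied to the at most nine squares that form $3Q$. All other terms have $u\notin Q$ and $w\in Q$. By balance and Lemma \ref{lem:cut}(a), they sum to at most
\[
s_Q^{\alpha-2}\In(Q)\leq\gamma s_Q^{\alpha-2}\Out(Q)\leq K\gamma\zeta s_Q^2.
\]

\subsection{Outer Bound for $\alpha>3$}

Let $\lambda\in\Luc\cap\mc B_\gamma$. If $\alpha\geq4$, allow any $\lambda\in\Luc$ and read $\gamma=1$. For a union $S$ of cells, let $\ell(S)$ be the length of its boundary. This equals the capacity of the corresponding cut of $\Gamma$. We claim that
\begin{equation}
\label{eq:cutcond}
\Out(S)+\In(S)\leq K\gamma\,\ell(S).
\end{equation}

Every edge cut is a disjoint union of minimal edge cuts, and a pair separated by the cut is separated by one of them. So we may assume that $S$ and its complement are both nonempty and connected in $\Gamma$. By planar duality, the boundary is then a connected curve of length $\ell=\ell(S)\geq b$.

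If $\alpha\geq4$, apply Lemma \ref{lem:cut}(b) to $S$ and to its complement. If $\ell\geq\sqrt n/8$, apply Lemma \ref{lem:cut}(a) to both with $L=12\ell$.

In the remaining case, choose $Q\in\mc D$ with $\ell<s_Q\leq2\ell$ whose closure meets the curve. The set $A\setminus3Q$ is connected and avoids the curve. Exchanging $S$ and its complement if necessary, we have $S\subset3Q$. Lemma \ref{lem:cut}(a) applies to $S$ and to $3Q\setminus S$ with $L=24\ell$. It gives $\Out(S)\leq K\ell$ and
\[
\In(S)\leq\Out(3Q\setminus S)+\sum_{P\subset3Q:\,s_P=s_Q}\In(P)\leq K\gamma\ell,
\]
where the last step also uses $\In(P)\leq\gamma\Out(P)\leq K\gamma s_P$. This proves \eqref{eq:cutcond}.

We pass from cuts to flows as in \cite{llr}. The theorem of \cite{planar} states that there is a universal constant $D$ such that the shortest-path metric of every finite connected planar graph with positive edge lengths embeds into $L_1$ with distortion at most $D$.

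Give $\Gamma$ positive edge lengths $(d_e)$, and let $d(u,w)$ be the resulting distance between the cells of $u$ and $w$. A finite $L_1$ metric is a nonnegative combination of cut metrics. Hence there are $\nu_S\geq0$ with
\[
d(u,w)\leq\sum_S\nu_S\big|\ind_S(u)-\ind_S(w)\big|\leq D\,d(u,w).
\]
By \eqref{eq:cutcond},
\[
\sum_{u,w}\lambda_{u,w}d(u,w)\leq\sum_S\nu_S\big(\Out(S)+\In(S)\big)
\leq K\gamma\sum_S\nu_S\ell(S)\leq K\gamma Db\sum_ed_e.
\]
By continuity, this holds for all nonnegative edge lengths. By linear programming duality, it means that $\lambda$ can be routed in $\Gamma$ with edge capacities $K\gamma Db$. Thus $\lambda\in K\gamma\Ls$. \hfill$\square$

\section{Proof of Theorem \ref{thm:mc}}
\label{sec:pmc}

Lemma \ref{lem:cut}(a) gives $\Out(Q)\leq K\zeta s_Q^{4-\ald}$ for every achievable $\lambda$. Balance then bounds $\In(Q)$. For $\alpha\geq4$, Lemma \ref{lem:cut}(b) applied to $A\setminus Q$ bounds $\In(Q)$ without balance. This proves the outer bounds.

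For the inner bound, let $\lambda\in\Lh\cap\mc L$. As in \cite{ngs}, regard $\mc D$ as a tree, and route each message on the subtree spanned by the cells of its source and destinations. The edge from $Q$ to its parent carries rate $\Out(Q)+\In(Q)\leq s_Q^{4-\ald}$. Local access connects the sources and destinations to their cells.

Suppose $\alpha\leq3$. An exchange at $Q$ of intensity $16\rho_Q$, with $\rho_Q=(\Out(Q)+\In(Q))/s_Q^2$, implements this edge between the two teams. We have $\rho_Q\leq2\eta$ and $\rho_Qs_Q^\alpha\leq s_Q^2$. Since $\mc D$ has at most $\log n$ levels, the numbers $\rho_Q/\log n$ satisfy \eqref{eq:carleson}. By Lemma \ref{lem:all}, the cost is at most $K\log n$.

Suppose $\alpha>3$. Represent each $Q\in\mc D$ by a uniformly random cell in it. Replace the edge from $Q$ to its parent by the path in $\Gamma$ that goes first horizontally and then vertically between their representatives. This path stays in the parent, and it uses any given edge of $\Gamma$ with probability at most $b/s_Q$. Each level of the tree thus puts expected load at most $4b$ on each edge. Splitting the messages according to the distribution of the representatives gives a multicast routing in $\Gamma$ with loads at most $4b\log n$. By Lemma \ref{lem:grid}, the cost is again at most $K\log n$.

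Both optimality claims follow from Example \ref{ex:scales}. Taking all $c_s$ equal shows that the factor $\log n$ in the inner bound is necessary. Taking a single nonzero $c_s$ shows that the constant in the outer bound cannot be replaced by $o(1)$. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:all}]
If $\lambda\in\Lh_0\cap\mc B_\gamma$, then $\eta\lambda/(1+\gamma)\in\Lh\cap\mc L$, and Theorem \ref{thm:mc} applies. Conversely, let $\lambda$ be achievable. Lemma \ref{lem:cut}(a) bounds $\Out(Q)$. The cut-set bound at a single node gives $\In(\{u\})\leq K\log n$, by \eqref{eq:crude}, and
\begin{equation}
\label{eq:node}
\Out(\{u\})\leq\log\Big(1+\sum_{v\neq u}r_{u,v}^{-\alpha}\Big)\leq K\log n.
\end{equation}
Hence $\lambda\in K\log^2n\,\Lh_0$.
\end{proof}

\section{Discussion}
\label{sec:disc}

\subsection{Traffic That Is Not Light}

The rates that individual nodes can sustain differ by an unbounded factor. With probability $1-o(1)$, some two nodes are within distance $n^{-1/4}$, and they can communicate at rate $\Omega(\log n)$. On the other hand, a given node has no neighbor within distance $1/\log n$ with probability $1-o(1)$. Markov's inequality and \eqref{eq:node} then limit its rate to $O(\log\log n)$ with probability $1-o(1)$. So no common cap on the per-node rates describes all traffic within a constant. Removing lightness would require constraints that depend on the geometry inside the cells. We have not optimized the exponent in $\eta$.

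\subsection{The Exponent $\alpha=3$}

The scheme achieves the light part of \eqref{eq:star} within a constant at $\alpha=3$ as well. The loss $\zeta=\log^2n$ arises only in the converse, where the geometric series over scales stop converging. We do not know whether it can be removed.

\subsection{Multicast and Non-Balanced Traffic}

Theorem \ref{thm:mc} settles the accuracy of the dyadic cuts for light multicast traffic, but a constant-factor description of that region remains open. Balance enters our proofs only through the bound $\In(Q)\leq K\gamma\zeta s_Q^{4-\ald}$, so the outer bounds hold under this weaker condition too. Example \ref{ex:beam} shows that beamforming violates it by a power of $n$ for every $\alpha<4$. We do not describe that part of the region.

\section{Conclusions}
\label{sec:concl}

For $\alpha\neq3$, light balanced unicast traffic is achievable, up to a constant factor, exactly when it meets a local energy budget in every dyadic square ($\alpha<3$) or can be routed in a wired grid ($\alpha>3$). In both regimes, flows of different lengths compete for the same resources. The dyadic cuts treat each length separately, and for this reason they overestimate the unicast and multicast regions by a factor of order $\log n$ in some directions.

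\end{document}
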